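\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DoF}{\mathit{DoF}}

\title{An Elementary Proof that the Degrees-of-Freedom of the\\
$K$-User Gaussian Interference Channel is Discontinuous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Etkin and Ordentlich proved that a fully connected, real, scalar Gaussian
interference channel with $K>2$ users and rational cross gains has $K/2$
degrees-of-freedom when the direct gains are algebraic irrationals, and
strictly fewer when they are rational. We give short proofs of both statements
from textbook information theory. For the first, a union bound over random
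transmit directions takes the place of Roth's theorem, and covers all
irrational direct gains. For the second, we move the noise from the receivers
to the transmitters and apply the data processing inequality to several noisy
observations of one signal. The proofs need no Diophantine approximation
theorem, no sum set theorem, no fractal geometry, and no formula for the
degrees-of-freedom.
\end{abstract}

\section{Introduction}

In a $K$-user Gaussian interference channel (GIFC), each of $K$ transmitters
has a message for its own receiver, and each receiver hears a noisy linear
combination of all the transmissions. The first-order behavior of the sum
capacity at high power is described by a single number, the degrees-of-freedom.
H{\o}st-Madsen and Nosratinia~\cite{HN05} showed that this number is at most
$K/2$ when no link is absent. Cadambe and Jafar~\cite{CJ08} showed that
interference alignment attains $K/2$ when the gains vary in time or frequency.
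For constant gains, Etkin and Ordentlich~\cite{EO09} discovered that the answer
depends on the arithmetic nature of the gains. Our purpose is to give a simpler
proof of their result.

Let $H=[h_{ji}]$ be a real $K\times K$ matrix, where $h_{ji}$ is the gain from
transmitter $j$ to receiver $i$. In each channel use, receiver $i$ observes
\begin{equation}\label{eq:channel}
 Y_i=\sum_{j=1}^K h_{ji}X_j+Z_i ,
\end{equation}
where the noises are standard Gaussian and independent across receivers and
channel uses. With $C_H(P)$ denoting the sum capacity when every transmitter
has power $P$, put
\begin{equation}\label{eq:dof}
 \DoF(H)=\limsup_{P\to\infty}\frac{C_H(P)}{\frac12\log P}.
\end{equation}
The matrix $H$ is \emph{fully connected} if none of its entries is zero. We
prove the following two theorems.

\begin{theorem}\label{thm:irr}
Let $K\ge2$ and let $H$ be fully connected, with rational entries off the
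diagonal and irrational entries on it. Then $\DoF(H)=K/2$, and the upper limit
in~\eqref{eq:dof} is a limit.
\end{theorem}

\begin{theorem}\label{thm:rat}
Let $K\ge3$ and let $H$ be fully connected and rational. Then $\DoF(H)<K/2$.
\end{theorem}

Adding $\sqrt2/k$ to the diagonal entries of a matrix as in
Theorem~\ref{thm:rat}, and letting $k\to\infty$, approximates it by matrices as
in Theorem~\ref{thm:irr}. This proves the discontinuity.

\begin{corollary}
If $K\ge3$, every fully connected rational matrix is a point of discontinuity
of $\DoF$.
\end{corollary}

Theorem~\ref{thm:irr} was proved in~\cite{EO09} for algebraic diagonal entries,
by means of Roth's theorem. Motahari et al.~\cite{MGMK14} then reached $K/2$
for almost all $H$, using many data streams and metric Diophantine
approximation. Further classes of matrices with $K/2$ degrees-of-freedom were
found by Wu, Shamai and Verd\'u~\cite[Theorems~7 and~8]{WSV15} and by Stotz and
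B\"olcskei~\cite{SB16}. The removal of the algebraicity assumption is not new.
It is contained, for instance, in the sufficient condition of G\"ul et
al.~\cite[Theorem~1]{GSJBS22}, whose proof rests, through~\cite{SB16}, on
Hochman's theorem on self-similar measures~\cite{Hoc14}. We borrow the use of
many streams from~\cite{MGMK14}. From~\cite{SB16} we borrow the idea of making
a design parameter generic while the channel stays fixed. Our observation is
that if each stream gets its own random direction, one union bound is enough.

The original proof of Theorem~\ref{thm:rat} passes to a deterministic channel
and expurgates the codebooks. It then applies the
Balog--Szemer\'edi--Gowers theorem, Ruzsa's covering lemma and the
Pl\"unnecke--Ruzsa inequality. The simplest proof known to us, and the one
closest to ours, is that of~\cite{WSV15}. It has two main ingredients. One is a
single-letter formula for $\DoF(H)$ in terms of information dimension. The
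other is the inequality
\begin{equation}\label{eq:wsv}
 H(pA+qB)-H(A+B)\le \tau_{p,q}\,\bigl(2H(A+B)-H(A)-H(B)\bigr)
\end{equation}
for the entropies of independent discrete $A,B$ and non-zero integers $p,q$,
where $\tau_{p,q}=7\lfloor\log|p|\rfloor+7\lfloor\log|q|\rfloor+2$
(\cite[Theorem~14]{WSV15}, as restated in~\cite{GSJBS22}; see~\cite{MK18} for
general groups). This inequality comes from iterating a lemma that trades part
of a multiple of $A$ for an independent copy.

We keep the reduction to three users from~\cite{EO09}, and the idea of using an
inequality like~\eqref{eq:wsv} from~\cite{WSV15}. The single-letter formula is
replaced by one Markov chain, which applies directly to the given code. The
inequality is proved directly, with the constant $|p|+|q|-1$, from the
observation that $p$ noisy copies of $A$ add up to one noisy copy of $pA$. The
resulting gap below $K/2$ is larger than that of~\cite{EO09}. For large $p$ or
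$q$, the logarithmic constant in~\eqref{eq:wsv} is better than ours.

Section~\ref{sec:notation} fixes notation and lists the standard facts we use.
Theorems~\ref{thm:irr} and~\ref{thm:rat} are proved in Sections~\ref{sec:irr}
and~\ref{sec:rat}, each of which opens with an outline.
Section~\ref{sec:example} evaluates the bound in an example, and
Section~\ref{sec:conclusion} concludes.

\section{Notation and definitions}\label{sec:notation}

Logarithms are to base two. We write $h(\cdot)$ for differential entropy,
$I(\cdot\,;\cdot)$ for mutual information, and $\langle\cdot,\cdot\rangle$ for
the Euclidean inner product.

\begin{definition}
A code of length $n$ and rates $R_1,\dots,R_K$ has independent uniform
messages, the $j$-th taking $2^{\lceil nR_j\rceil}$ values. Transmitter $j$ maps
its message to a codeword in $\R^n$ of squared norm at most $nP$, and receiver
$i$ estimates the $i$-th message from its $n$ outputs. The rates are
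\emph{achievable at power $P$} if there are such codes whose average error
probabilities all tend to zero as $n\to\infty$. The sum capacity $C_H(P)$ is
the supremum of $\sum_iR_i$ over achievable rates.
\end{definition}

We use the chain rule, the fact that conditioning reduces entropy, the data
processing and Fano inequalities, the change of differential entropy under an
invertible linear map, and the Gaussian maximum entropy bound~\cite{CT06}. In
particular, for independent random vectors $A,B$ in $\R^n$ with finite
differential entropies and second moments, and for real $\lambda\neq0$,
\begin{equation}\label{eq:basic}
 I(A;A+B)=h(A+B)-h(B),\qquad h(\lambda A)=h(A)+n\log|\lambda| .
\end{equation}
We also use random coding with interference treated as
noise~\cite[Chapter~6]{EK11}. If $X_1,\dots,X_K$ are independent and take
finitely many values in $[-\sqrt P,\sqrt P]$, and $Y_i$ is given
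by~\eqref{eq:channel}, then
\begin{equation}\label{eq:tin}
 C_H(P)\ge\sum_{i=1}^K I(X_i;Y_i).
\end{equation}

\section{GIFCs with irrational direct gains}\label{sec:irr}

This section proves Theorem~\ref{thm:irr}. Every user sends $m$ digits from
$\{0,\dots,N-1\}$, along $m$ real directions that are common to all users. In
each direction the interference adds up to an integer, so a receiver sees only
$O(N^2)$ possible values per direction. These values determine the desired
digit, because the direct gain is irrational. They may lie very close together,
and this is the difficulty that Roth's theorem resolves in~\cite{EO09}. We keep
$N$ fixed and let $m$ grow. With random directions, the smallest gap then costs
one constant factor in amplitude, independent of $m$, and so has no effect on
the degrees-of-freedom.

Multiplying $H$ by a positive integer $D$ has the same effect as multiplying
$P$ by $D^2$. We may therefore assume that the cross gains are integers. Fix an
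integer $N\ge2$ and set
\[
 G=\max_i\sum_{j\ne i}|h_{ji}|,\qquad M=4GN^2,\qquad
 \delta=\min_{\substack{1\le i\le K\\ a,b\in\Z,\ 0<|a|<N}}|h_{ii}a+b| .
\]
There are finitely many choices of $i$ and $a$, and $h_{ii}a$ is never an
integer, so $\delta>0$.

The next lemma is the union bound familiar from the convergence half of the
Khintchine--Groshev theorem, applied to the directions instead of the gains.

\begin{lemma}[Random directions]\label{lem:dir}
Let $m\ge1$ and $\eta=\delta/(4KM^m)$. There is a $\theta\in[0,1]^m$ such that
\[
 |\langle\theta,\,h_{ii}\mathbf a+\mathbf b\rangle|>\eta
\]
for all $i$ and all $\mathbf a,\mathbf b\in\Z^m$ with
$0<\|\mathbf a\|_\infty<N$ and $\|\mathbf b\|_\infty<GN$.
\end{lemma}

\begin{proof}
Draw $\theta$ uniformly from $[0,1]^m$ and fix $(i,\mathbf a,\mathbf b)$. Since
$\mathbf a\ne0$, some coordinate of $h_{ii}\mathbf a+\mathbf b$ has absolute
value at least $\delta$. Condition on the coordinates of $\theta$ in all other
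positions. The inequality then fails only if the remaining coordinate falls in
an interval of length at most $2\eta/\delta$. There are at most $KM^m$ triples
$(i,\mathbf a,\mathbf b)$, so the probability of any failure is at most
$KM^m\cdot2\eta/\delta=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Take $\theta$ and $\eta$ from Lemma~\ref{lem:dir}. Let
$\mathbf w_1,\dots,\mathbf w_K$ be independent and uniform on
$\{0,\dots,N-1\}^m$, and put $X_j=\rho\langle\theta,\mathbf w_j\rangle$ with
$\rho=2\sqrt m/\eta$. Then
\[
 Y_i=\rho\Bigl\langle\theta,\ h_{ii}\mathbf w_i+\sum_{j\ne i}h_{ji}\mathbf w_j
 \Bigr\rangle+Z_i .
\]
Consider two values of $(\mathbf w_1,\dots,\mathbf w_K)$ that differ in
$\mathbf w_i$. By the lemma, their noiseless outputs at receiver $i$ are more
than $\rho\eta=2\sqrt m$ apart. Hence the noiseless output nearest to $Y_i$
identifies $\mathbf w_i$ unless $|Z_i|>\sqrt m$. That event has probability at
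most $1/m$ by Chebyshev's inequality, so Fano's inequality gives
\[
 I(X_i;Y_i)\ge I(\mathbf w_i;Y_i)\ge(m-1)\log N-1 .
\]
The inputs satisfy $|X_j|\le\sqrt{P_m}$, where
\[
 \sqrt{P_m}=\rho mN=(8KN/\delta)\,m^{3/2}M^m .
\]
Thus $P_m$ increases to infinity, and $\frac12\log P_m=m\log M+O(\log m)$ for
fixed $N$. Applying~\eqref{eq:tin} with the $m$ for which $P_m\le P<P_{m+1}$,
we obtain
\[
 \liminf_{P\to\infty}\frac{C_H(P)}{\frac12\log P}\ \ge\
 \frac{K\log N}{\log(4GN^2)} .
\]
The right side tends to $K/2$ as $N\to\infty$. The matching upper bound
$\DoF(H)\le K/2$ is that of~\cite{HN05}, and is reproved in
Remark~\ref{rem:half} below.
\end{proof}

\section{GIFCs with rational gains}\label{sec:rat}

We turn to Theorem~\ref{thm:rat}. As in~\cite{EO09}, it is enough to consider
three users. Let $A$ and $B$ be the signals of users 2 and 3 as they arrive at
receiver 1. Because the gains are rational, these signals arrive at receiver 2
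as a multiple of $pA+qB$, with $p$ and $q$ integers. To approach $3/2$
degrees-of-freedom, the users must make $h(A+B)$ close to both $h(A)$ and
$h(B)$, while keeping $h(pA+qB)$ much larger. An inequality for sums shows that
they cannot do both.

Subsection~\ref{sec:info} bounds the rates by differential entropies, and
Subsection~\ref{sec:sums} proves the inequality for sums. The two are combined
in Subsection~\ref{sec:main}, and Subsection~\ref{sec:genK} passes to $K$
users.

\subsection{Supporting bounds on the rates}\label{sec:info}

Here $H$ is any real matrix. Fix $P\ge1$, rates achievable at power $P$, and a
sequence of codes achieving them. From now on $X_j,Y_i\in\R^n$ are the
codewords and output blocks of the code of length $n$. Put
\[
 r_i=nR_i,\qquad L=\tfrac n2\log P .
\]
We write $x\lesssim y$ if $x\le y+cn$ for all sufficiently large $n$, where
\emph{$c$ depends only on $H$}. By~\eqref{eq:basic}, a non-zero scalar factor
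that depends only on $H$ can be ignored inside $h(\cdot)$ in such a relation.

Choose $\sigma>0$, depending only on $H$, with $\sigma^2\sum_jh_{ji}^2\le1$ for
all $i$. Define
\[
 U_j=X_j+\sigma N_j ,
\]
where the $N_j$ are standard Gaussian vectors, independent of each other and of
the messages. The $U_j$ are independent. Every non-zero linear combination of
them has a finite second moment and an independent Gaussian summand, and
therefore has finite differential entropy.

\begin{lemma}[Noise at the transmitters]\label{lem:rates}
Let $S$ be a set of users with $i\notin S$, and let $V=\sum_{j\in S}h_{ji}U_j$.
\begin{itemize}
\item[(a)] $r_i\lesssim h(U_i)$.
\item[(b)] If $V$ is not identically zero, then
 $r_i\lesssim h(h_{ii}U_i+V)-h(V)$.
\item[(c)] If $(c_1,\dots,c_K)\ne0$ depends only on $H$, then
 $h(\sum_jc_jU_j)\lesssim L$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y_i'=\sum_jh_{ji}U_j+Z_i'$, where $Z_i'$ is independent white Gaussian
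noise of variance $1-\sigma^2\sum_jh_{ji}^2$. Then $(X_i,Y_i')$ has the same
law as $(X_i,Y_i)$, so Fano's inequality gives $r_i\lesssim I(X_i;Y_i')$. Also,
\[
 X_i\ \longrightarrow\ U_i\ \longrightarrow\ h_{ii}U_i+V\ \longrightarrow\ Y_i'
\]
is a Markov chain. By data processing, $I(X_i;Y_i')$ is at most
$I(X_i;U_i)=h(U_i)-\frac n2\log(2\pi e\sigma^2)$, which proves (a). It is also
at most $I(U_i;h_{ii}U_i+V)=h(h_{ii}U_i+V)-h(V)$, which proves (b). For (c),
the Gaussian bound gives
$h(\sum_jc_jU_j)\le\frac n2\log\bigl(2\pi e(P+\sigma^2)\sum_jc_j^2\bigr)$.
\end{proof}

\begin{remark}\label{rem:half}
Suppose $H$ is fully connected and $j\neq i$. The lemma, with $S=\{j\}$, gives
$r_i\lesssim L-h(U_j)$ and $r_j\lesssim h(U_j)$. Hence $r_i+r_j\lesssim L$, and
averaging over all pairs gives $\DoF(H)\le K/2$.
\end{remark}

\subsection{Supporting inequalities for sums}\label{sec:sums}

The random vectors in this subsection take values in $\R^n$ and have finite
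second moments and finite differential entropies. All the entropies below are
then finite.

We first recall two standard facts, the Kaimanovich--Vershik
inequality~\cite{KV83} and Ruzsa's triangle inequality~\cite{Ruz09,Tao10}.
Their versions for differential entropy can be found in~\cite{KM14}. We include
the short proofs.

\begin{lemma}\label{lem:standard}
If $X,Y,W$ are independent, then
\begin{align}
 h(X+Y+W)-h(Y+W)&\le h(X+W)-h(W),\label{eq:kv}\\
 h(X\pm Y)+h(W)&\le h(X+W)+h(Y+W).\label{eq:tri}
\end{align}
\end{lemma}

\begin{proof}
Inequality~\eqref{eq:kv} is the data processing inequality
$I(X;X+W+Y)\le I(X;X+W)$. Together with $h(X+Y)\le h(X+Y+W)$, it
gives~\eqref{eq:tri} with the plus sign. For the minus sign, a change of
variables of determinant one gives
\begin{align*}
 h(X+W)+h(Y+W)&\ge h(X+W,\,Y+W)=h(X-Y,\,Y+W)\\
 &\ge h(X-Y)+h(Y+W\mid X,Y)=h(X-Y)+h(W).\qedhere
\end{align*}
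\end{proof}

The next lemma is our substitute for~\eqref{eq:wsv}. Related bounds for
discrete entropy, also linear in the coefficient, appear in~\cite{GGMT24}.

\begin{lemma}\label{lem:dilates}
If $A,B$ are independent and $p,q$ are non-zero integers, then
\[
 h(pA+qB)-h(A+B)\le(|p|+|q|-1)\bigl(2h(A+B)-h(A)-h(B)\bigr).
\]
\end{lemma}

\begin{proof}
Since negation preserves entropy, it suffices to bound $h(pA\pm qB)$ for
$p,q>0$. Put $\alpha=h(A+B)-h(B)$ and $\beta=h(A+B)-h(A)$. Let
\[
 W=B_1+\dots+B_p+A_1+\dots+A_q ,
\]
where the $A_k$ are copies of $A$ and the $B_k$ are copies of $B$, independent
of each other and of $(A,B)$.

We obtain $pA+W$ from the $p$ observations $A+B_1,\dots,A+B_p$ by summing them
and adding independent noise. By data processing and subadditivity,
\begin{align}
 h(pA+W)-h(W)=I(A;pA+W)&\le I(A;\,A+B_1,\dots,A+B_p)\notag\\
 &=h(A+B_1,\dots,A+B_p)-p\,h(B)\le p\alpha .\label{eq:looks}
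\end{align}
In the same way, $h(qB+W)-h(W)\le q\beta$.

Now build $W$ from $A_1+B_1$ by adding the other summands one at a time.
By~\eqref{eq:kv}, each new copy of $A$ raises the entropy by at most $\alpha$,
because the sum already contains $B_1$. Each new copy of $B$ raises it by at
most $\beta$, because the sum already contains $A_1$. Therefore
\[
 h(W)\le h(A+B)+(q-1)\alpha+(p-1)\beta .
\]
Finally,~\eqref{eq:tri} with $X=pA$ and $Y=qB$ gives
\[
 h(pA\pm qB)\le h(W)+p\alpha+q\beta\le h(A+B)+(p+q-1)(\alpha+\beta).\qedhere
\]
\end{proof}

\subsection{The three-user lemma}\label{sec:main}

\begin{lemma}\label{lem:main}
Let $K\ge3$. Suppose that $h_{21},h_{31},h_{22},h_{32}$ are non-zero and that
\[
 \frac{h_{22}h_{31}}{h_{21}h_{32}}=\frac pq
\]
for coprime integers $p,q$. There is a constant $c$, depending only on $H$,
such that all rates achievable at a power $P\ge1$ satisfy
\[
 R_1+R_2+R_3\le\Bigl(\frac32-\epsilon(p,q)\Bigr)\frac12\log P+c,
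 \qquad\text{where}\quad \epsilon(p,q)=\frac1{4(|p|+|q|)-2}.
\]
\end{lemma}

\begin{proof}
Let $A=h_{21}U_2$ and $B=h_{31}U_3$, so that
\[
 h_{22}U_2+h_{32}U_3=\frac{h_{32}}{q\,h_{31}}\,(pA+qB).
\]
Apply Lemma~\ref{lem:rates}, with $S=\{2,3\}$ for user 1 and $S=\{3\}$ for
user 2. This gives
\begin{equation}\label{eq:four}
 r_1\lesssim L-h(A+B),\quad r_2\lesssim h(pA+qB)-h(B),\quad
 r_3\lesssim h(B),\quad r_2\lesssim h(A).
\end{equation}
Write $r=r_1+r_2+r_3$. The first three bounds add up to
\begin{equation}\label{eq:sum}
 r\lesssim L+h(pA+qB)-h(A+B).
\end{equation}
The second and third, with Lemma~\ref{lem:rates}(c), give
$r_2+r_3\lesssim h(pA+qB)\lesssim L$. Using the first, third and fourth, we
then find
\begin{equation}\label{eq:defect}
 2h(A+B)-h(A)-h(B)\lesssim 2L-2r_1-r_2-r_3=2L-2r+(r_2+r_3)\lesssim 3L-2r .
\end{equation}
Put $\kappa=|p|+|q|-1$. By Lemma~\ref{lem:dilates},~\eqref{eq:sum}
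and~\eqref{eq:defect}, we have $r\lesssim L+\kappa(3L-2r)$. That is,
\[
 r\lesssim\frac{3\kappa+1}{2\kappa+1}\,L
 =\Bigl(\frac32-\frac1{4\kappa+2}\Bigr)L .
\]
Dividing by $n$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rat}}\label{sec:genK}

Since $H$ is rational and fully connected, Lemma~\ref{lem:main} applies to
every triple of users $i<j<k$ in place of $1,2,3$. Let $\epsilon>0$ be the
smallest of the resulting values $\epsilon(p,q)$. Each user belongs to a
fraction $3/K$ of the triples, so averaging over them gives
\[
 \frac3K\,C_H(P)\le\Bigl(\frac32-\epsilon\Bigr)\frac12\log P+O(1).
\]
Hence $\DoF(H)\le K/2-K\epsilon/3<K/2$. \qed

\section{A three-user example}\label{sec:example}

Lemma~\ref{lem:main} involves only four gains, so it also covers the triangular
channels
\[
 H=\begin{bmatrix}1&0&0\\ 1&p&0\\ 1&q&1\end{bmatrix},
 \qquad p,q\in\Z\setminus\{0\},
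\]
which are the subject of the main lemma of~\cite{EO09}. The gap below $3/2$
stated there is $1/(24\max\{|p|,|q|\}+62)$. The gap obtained here is at least
$1/(4(|p|+|q|)-2)$, which is always larger. For $p=2$ and $q=1$, the bounds
found in~\cite{EO09} are $(2+\log3)/3\le\DoF(H)\le1.4884$, and
Lemma~\ref{lem:main} gives
\[
 \DoF(H)\le\tfrac32-\tfrac1{10}=1.4 .
\]

\section{Conclusion}\label{sec:conclusion}

Both halves of the theorem of Etkin and Ordentlich follow from basic
information theory, and in each half the arithmetic of the gains enters at one
step. Irrationality is used only to see that $\delta>0$ in
Section~\ref{sec:irr}. Rationality is used only to write $pA$ as a sum of $p$
equal terms in~\eqref{eq:looks}, and likewise $qB$. The argument does not
determine $\DoF(H)$ for rational $H$, a question that is tied to hard extremal
problems for sums~\cite{SB16}.

\end{document}
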